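\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\jy}{\langle y\rangle}

\begin{document}

\title{\bf A short proof of the sharp estimates, uniqueness and nondegeneracy for the planar Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a smooth bounded domain $\Omega\subset\R^2$, consider positive solutions of
$$-\Delta u=v^p,\quad -\Delta v=u^q\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\pa\Omega,$$
with $p,q$ large and $|p-q|\le\Lambda$. Chen, Li and Zou proved sharp estimates for the multi-bubble solutions, and deduced that a convex domain carries exactly one solution, which is nondegenerate. We give a short proof of these results. The scale of a bubble is read off from Green's formula and the Pohozaev identity, without computing any correction to its profile. Uniqueness and nondegeneracy then follow from a single argument that does not use the sharp estimates. The sharp estimates follow, with slightly smaller errors, from one compactness argument.
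\end{abstract}

\section{Introduction}

This paper is concerned with the Lane-Emden system
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=v^p,\quad u>0&\text{in }\Omega,\\
-\Delta v=u^q,\quad v>0&\text{in }\Omega,\\
u=v=0&\text{on }\pa\Omega,
\end{cases}
\end{equation}
on a smooth bounded domain $\Omega\subset\R^2$, when the exponents are large and their difference is bounded. By symmetry it is enough to treat $q\ge p$.

System \eqref{LE} is the model Hamiltonian elliptic system. Its existence theory is well developed (see the survey \cite{BST}), but less is known about uniqueness. For $p=q$ it reduces to the equation $-\Delta u=u^p$. The concentration of solutions of this equation as $p\to\infty$ was described in \cite{DIP,DGIP1,Th}, and uniqueness on convex domains for large $p$ was derived from it in \cite{DGIP2,GILY}. For the equation, uniqueness on convex planar domains is now known for all $p>1$; see \cite{CLPZZ} and also \cite{BCDT}.

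For the system, Chen, Li and Zou described the concentration in \cite{CLZ1} and then proved Theorems \ref{thm1}--\ref{thm4} below in \cite{CLZ2}. Guo and Pu \cite{GP} have recently extended uniqueness and nondegeneracy to comparable exponents and several bubbles. They construct a branch of solutions by a finite-dimensional reduction, and identify a given solution with it through a fine comparison with radial solutions.

Our purpose is to give a much shorter proof of the four theorems of \cite{CLZ2}; we do not treat the wider range of \cite{GP}. No result proved in \cite{CLZ2} or \cite{GP} is assumed, and neither is uniqueness for the equation. We quote only background that \cite{CLZ2} also quotes: Lemma \ref{CL} and, for Theorem \ref{thm4} alone, Theorem \ref{conc}, Lemmas \ref{KS}--\ref{convex} and the existence of a solution.

\subsection{Sharp estimates}

Let $G(x,x')=-\frac1{2\pi}\ln|x-x'|-H(x,x')$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and let $R(x)=H(x,x)$ be the Robin function. For distinct points $x_1,\dots,x_k$ of $\Omega$ put
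$$\Phi_{k,i}(\boldsymbol x)=R(x_i)-\sum_{j\ne i}G(x_i,x_j),\qquad \Phi_k=\sum_{i=1}^k\Phi_{k,i},\qquad \boldsymbol x=(x_1,\dots,x_k).$$
The standard bubble $U(y)=-2\ln(1+|y|^2/8)$ solves $-\Delta U=e^U$ in $\R^2$.

Let $(u_n,v_n)$ solve \eqref{LE} with exponents
\begin{equation}\label{exp}
p_n\to\infty,\qquad q_n=p_n+\theta_n,\qquad 0\le\theta_n\to\theta_\infty<\infty .
\end{equation}
Given a set $\mathcal S=\{x_{\infty,1},\dots,x_{\infty,k}\}\subset\Omega$, fix a small $r>0$ such that the closed discs $\overline{B_{2r}(x_{\infty,i})}$ are disjoint and lie in $\Omega$. Let $x_{n,i}$ be a maximum point of $v_n$ in the $i$-th disc, and set
$$M_{n,i}=v_n(x_{n,i}),\qquad \mu_{n,i}=\big(p_nM_{n,i}^{p_n-1}\big)^{-1/2},\qquad \sigma_{n,i}=\theta_n\ln M_{n,i}.$$
Define the rescaled functions $w_{n,i},z_{n,i}$ by
$$u_n(x_{n,i}+\mu_{n,i}y)=M_{n,i}\Big(1+\frac{w_{n,i}(y)}{p_n}\Big),\qquad v_n(x_{n,i}+\mu_{n,i}y)=M_{n,i}\Big(1+\frac{z_{n,i}(y)}{p_n}\Big).$$
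We call $(u_n,v_n)$ a sequence of \emph{$k$-bubble solutions} concentrating at $\mathcal S$ if, for each $i$,
\begin{itemize}
\item[(B1)] $x_{n,i}\to x_{\infty,i}$ and $M_{n,i}\to\sqrt e$;
\item[(B2)] $p_nu_n$ and $p_nv_n$ tend to $8\pi\sqrt e\sum_jG(\cdot,x_{\infty,j})$ in $C^2_{\rm loc}(\overline\Omega\setminus\mathcal S)$;
\item[(B3)] $(w_{n,i},z_{n,i})\to(U-\theta_\infty/2,\,U)$ in $C^2_{\rm loc}(\R^2)$.
\end{itemize}
No rate of convergence is assumed. The first theorem supplies the rates.

\begin{theorem}\label{thm1}
For a sequence of $k$-bubble solutions, with $\boldsymbol x_n=(x_{n,1},\dots,x_{n,k})$, the following hold for each $i$.
\begin{itemize}
\item[(a)] The values at the peaks satisfy
\begin{align*}
u_n(x_{n,i})&=\sqrt e\Big[1-\frac{\ln p_n}{p_n-1}+\frac{4\pi\Phi_{k,i}(\boldsymbol x_n)+3\ln2+2-\theta_n/4}{p_n}+O\Big(\frac{\ln^2p_n}{p_n^2}\Big)\Big],\\
v_n(x_{n,i})&=\sqrt e\Big[1-\frac{\ln p_n}{p_n-1}+\frac{4\pi\Phi_{k,i}(\boldsymbol x_n)+3\ln2+2+\theta_n/4}{p_n}+O\Big(\frac{\ln^2p_n}{p_n^2}\Big)\Big].
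\end{align*}
\item[(b)] The scales satisfy
$$\mu_{n,i}=e^{-p_n/4}\Big[e^{-(2\pi\Phi_{k,i}(\boldsymbol x_n)+\frac32\ln2+\frac34+\frac18\theta_n)}+O(p_n^{-1})\Big].$$
\item[(c)] In $C^2_{\rm loc}(\R^2)$,
$$w_{n,i}=U-\sigma_{n,i}+\frac{s^*_{n,i}}{p_n}+O(p_n^{-2}),\qquad z_{n,i}=U+\frac{t^*_{n,i}}{p_n}+O(p_n^{-2}),$$
where $(s^*_{n,i},t^*_{n,i})$ is the radial solution of \eqref{star}. Moreover $|s^*_{n,i}|+|t^*_{n,i}|\le C\ln(2+|y|)$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{CLZ2} the errors in (a), (b), (c) are $O(p_n^{\delta-2})$, $O(p_n^{\delta-1})$, $O(p_n^{\delta-2})$ for any $\delta>0$. There $s^*_{n,i},t^*_{n,i}$ are written in terms of special functions. They solve the initial value problem \eqref{star}, so they coincide with ours.

In \cite{CLZ2}, as in the scalar case \cite{GILY}, the mass of a bubble is found to order $1/p_n$ by integrating the expansion (c). This takes three successive weighted estimates, each proved by the reflection method of \cite{CL}, and the asymptotics of a hypergeometric function. We reverse the order. Apart from the masses, the Pohozaev identity involves the profile only through terms that already carry a factor $1/p_n$. Hence the limit profile $U$ determines the mass to order $1/p_n$, and Green's formula turns the mass into the scale (Proposition \ref{scale}). Both identities are standard tools for this problem \cite{DIP,DGIP1,CLZ1,GP}; the point is to keep their terms of order $1/p_n$.

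\subsection{Uniqueness and nondegeneracy}

A solution of \eqref{LE} is \emph{nondegenerate} if $(0,0)$ is the only solution of
\begin{equation}\label{lin}
-\Delta\xi=pv^{p-1}\eta,\quad-\Delta\eta=qu^{q-1}\xi\quad\text{in }\Omega,\qquad\xi=\eta=0\quad\text{on }\pa\Omega.
\end{equation}

\begin{theorem}\label{thm2}
Two sequences of $1$-bubble solutions that have the same exponents and concentrate at the same nondegenerate critical point of $R$ coincide for all large $n$.
\end{theorem}

\begin{theorem}\label{thm3}
If a sequence of $1$-bubble solutions concentrates at a nondegenerate critical point of $R$, then its terms are nondegenerate for all large $n$.
\end{theorem}

These two statements hold on any smooth bounded domain. They lead to the main result.

\begin{theorem}\label{thm4}
Suppose that the smooth bounded domain $\Omega\subset\R^2$ is convex, and let $\Lambda>0$. There is $p_0=p_0(\Omega,\Lambda)$ such that, whenever $p,q\ge p_0$ and $|p-q|\le\Lambda$, system \eqref{LE} has exactly one solution, and this solution is nondegenerate.
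\end{theorem}

We keep the familiar scheme of \cite{GG,BJLY,GILY,CLZ2}: blow up a normalized kernel element, or a normalized difference of solutions, and test it with Pohozaev identities. In \cite{CLZ2} this is done twice, relies on Theorem \ref{thm1}, and ends with a second blow-up and an ODE analysis in the neck between the bubble and the outer region. Here it is done once, and no rate of convergence of the profiles is needed. The elementary estimate \eqref{inner} replaces the whole analysis of the neck.

\medskip
Section 2 contains the preliminaries. We compute the scales in Section 3 and prove Theorem \ref{thm1} in Section 4. Theorems \ref{thm2} and \ref{thm3} are proved in Section 5, and Theorem \ref{thm4} in Section 6. The last two sections do not use Section 4.

The following conventions are used throughout.
\begin{itemize}
\item Estimates are asserted for large $n$. Constants $C$, and those in $O(\cdot)$, do not depend on $n$ or on the space variable. We write $\jy=1+|y|$.
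\item We usually omit the index $n$, and also the index $i$ when one bubble is considered. In particular $\theta$ means $\theta_n$ and $x_i$ means $x_{n,i}$.
\end{itemize}

\section{Preliminary}

\subsection{The linearized system}

\begin{lemma}[{\cite[Lemma 2.3]{CL}}]\label{CL}
If $-\Delta\psi=e^U\psi$ in $\R^2$ and $|\psi|\le C\jy^\gamma$ for some $\gamma\in[0,1)$, then $\psi$ is a linear combination of
$$\phi_0=\frac{8-|y|^2}{8+|y|^2},\qquad\phi_1=\frac{y_1}{8+|y|^2},\qquad\phi_2=\frac{y_2}{8+|y|^2}.$$
\end{lemma}

Let $\phi_3$ be the radial solution of $\Delta\phi_3=e^U\phi_3$ with $\phi_3(0)=1$. With $\rho=|y|$ we have $(\rho\phi_3')'=\rho e^U\phi_3$, so $\rho\phi_3'$ is positive and increasing for $\rho>0$. Hence $\phi_3\ge1$ and $\phi_3$ is unbounded. We need nothing more about this function, and the classification in \cite[Lemma 2.2]{CLZ2} then has a brief proof.

\begin{lemma}\label{kernel}
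If $-\Delta s=e^Ut$ and $-\Delta t=e^Us$ in $\R^2$, and $|s|+|t|\le C\jy^{1/4}$, then there are constants $c_j$ with
$$(s,t)=\sum_{j=0}^2c_j(\phi_j,\phi_j)+c_3(\phi_3,-\phi_3).$$
\end{lemma}

\begin{proof}
Lemma \ref{CL} applies to $s+t$. The function $d=s-t$ solves $\Delta d=e^Ud$, and so does its reflection $d^*$ in any line through $0$. Thus $|d-d^*|$ is subharmonic, vanishes on the line and is $o(|y|)$ at infinity. By the Phragm\'en--Lindel\"of principle in a half-plane, $d=d^*$. So $d$ is radial, that is, $d=d(0)\phi_3$.
\end{proof}

\subsection{Asymptotic behavior}

\begin{theorem}[{\cite[Theorem 1.1 and the remark after it]{CLZ1}}]\label{conc}
Let $(u_n,v_n)$ solve \eqref{LE} with exponents \eqref{exp}, and assume $\sup_np_n\int_\Omega\nabla u_n\cdot\nabla v_n<\infty$. Then, for some $k\ge1$, a subsequence is a sequence of $k$-bubble solutions, and $\nabla\Phi_k(x_{\infty,1},\dots,x_{\infty,k})=0$.
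\end{theorem}

Until the end of Section 4 we fix a sequence satisfying (B1)--(B3). By (B1) and (B2),
\begin{equation}\label{rough}
\ell:=\frac1{2\pi}\ln\frac1\mu=\frac p{8\pi}(1+o(1)),\qquad u,v\le\frac Cp\quad\text{outside }\bigcup_jB_r(x_j).
\end{equation}
So $\mu$ is exponentially small in $p$, and $(C/p)^{p-1}$ is smaller than any fixed power of $\mu$. On $D=B_{r/\mu}(0)$ put
$$f=\Big(1+\frac zp\Big)^p=\frac pM\mu^2v^p(x_i+\mu y),\qquad g=e^\sigma\Big(1+\frac wp\Big)^q=\frac pM\mu^2u^q(x_i+\mu y),$$
and extend $f,g$ by zero. In $D$ we have $-\Delta w=f$, $-\Delta z=g$ and $z\le z(0)=0$. The two masses of the bubble are
$$A=\int f,\qquad\wt A=\int g.$$
The substitution $t=1+|y|^2/8$ gives
\begin{equation}\label{ints}
\int_{\R^2}e^U=8\pi,\qquad\int_{\R^2}Ue^U=-16\pi,\qquad\frac1{2\pi}\int_{\R^2}e^U\ln|y|=6\ln2.
\end{equation}

We use the logarithmic potential, normalized to vanish at the origin:
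$$KF(y)=\frac1{2\pi}\int_{\R^2}\ln\frac{|y'|}{|y-y'|}\,F(y')\rd y'.$$
The logarithm is at most $\ln\jy+\ln^+\frac1{|y'|}+\ln^+\frac1{|y-y'|}$ in absolute value. Therefore
\begin{equation}\label{K}
|KF(y)|\le C\ln(2+|y|)\,\|F\|_*,\qquad\text{where }\|F\|_*=\|F\|_{L^1}+\|F\|_{L^2}.
\end{equation}
If $\psi\in C^2(\R^2)$ is radial and $\|\Delta\psi\|_*<\infty$, then $\psi=\psi(0)+K(-\Delta\psi)$, because an entire radial harmonic function is constant. In particular $U=K(e^U)$.

\begin{lemma}\label{decay}
In $D$ we have
\begin{gather}
w=w(0)+Kf+h_1,\qquad z=Kg+h_2,\qquad\text{with }h_j(0)=0,\ |\nabla h_j|\le C\mu,\label{rep}\\
|w+\sigma-U|+|z-U|\le o(1)\ln(2+|y|)\quad\text{uniformly in }y,\label{log}\\
\Big(1+\frac wp\Big)^\gamma+\Big(1+\frac zp\Big)^\gamma\le C\jy^{-7/2}\quad\text{for }p-1\le\gamma\le q+1.\label{dec}
\end{gather}
If $k=1$, then \eqref{dec} holds in all of $(\Omega-x_1)/\mu$.
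\end{lemma}

\begin{proof}
Since $A=-\frac pM\int_{\pa B_r(x_i)}\pa_\nu u$, (B1) and (B2) give $A\to8\pi$. Likewise $\wt A\to8\pi$. By (B3), $f,g\to e^U$ pointwise, hence in $L^1(\R^2)$ by Scheff\'e's lemma.

By Green's formula, $u(x)+\frac1{2\pi}\int_{B_r(x_i)}\ln|x-x'|\,v^p\rd x'$ equals
$$-\int_{B_r(x_i)}H(x,x')v^p\rd x'+\int_{\Omega\setminus B_r(x_i)}G(x,x')v^p\rd x'.$$
The gradient of this function is $O(1/p)$ in $B_r(x_i)$, in view of \eqref{rough}, $\int_{B_r(x_j)}v^p\le C/p$ and $|\nabla_xG|\le C/|x-x'|$. The same holds for $v$, and rescaling gives \eqref{rep}.

As $0\le f\le1$, we have $\|f-e^U\|_*\to0$. Also $w(0)+\sigma\to0$, and $\mu|y|\le r\ln(2+|y|)/\ln(2+r/\mu)$ in $D$. So \eqref{K} and \eqref{rep} give \eqref{log} for $w$. In particular $w\le C$, so $g\le C$, and the same argument gives \eqref{log} for $z$. Hence $w,z\le C-\frac{15}4\ln\jy$, and \eqref{dec} follows from $1+t\le e^t$. The last assertion follows from \eqref{rough}.
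\end{proof}

We measure the distance to the limit profile by
$$\e=\frac1p+\max_i\big(\|w_i+\sigma_i-U\|+\|z_i-U\|\big),\qquad\text{where }\|\psi\|=\sup_{D}\jy^{-1/4}|\psi|$$
and $D$ is the disc of the bubble concerned. By \eqref{log}, $\e\to0$.

\begin{lemma}\label{taylor}
In $D$ we have
\begin{align*}
f&=e^U\Big[1+(z-U)-\frac{U^2}{2p}\Big]+O(\e^2\jy^{-3}),\\
g&=e^U\Big[1+(w+\sigma-U)+\frac{\theta(U-\sigma)-\frac12(U-\sigma)^2}p\Big]+O(\e^2\jy^{-3}).
\end{align*}
In particular $|f-e^U|+|g-e^U|\le C\e\jy^{-3}$.
\end{lemma}

\begin{proof}
For $|y|\ge p^4$ every term is $O(\jy^{-7/2})=O(p^{-2}\jy^{-3})$. For $|y|\le p^4$, \eqref{log} gives $|w|+|z|\le C\ln(2+|y|)\le C\ln p$. Hence, up to errors $O(p^{-2}\ln^3(2+|y|))$,
$$\ln f=z-\frac{z^2}{2p},\qquad\ln g=w+\sigma+\frac{\theta w-\frac12w^2}p .$$
Thus $\ln f-U$ and $\ln g-U$ are $O(\e\jy^{1/4})$. Replacing $z,w$ by $U,U-\sigma$ in the two fractions costs $O(\e^2\jy^{1/2})$. Now use $|e^t-e^U-e^U(t-U)|\le\max(e^t,e^U)(t-U)^2$ with $t=\ln f$ and $t=\ln g$, together with \eqref{dec}.
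\end{proof}

\section{Estimates of \texorpdfstring{$\mu_{n,i}$}{the scales}}

\begin{proposition}\label{scale}
For each $i$ we have $A-\wt A=O(1/p)$ and
\begin{equation}\label{mu}
\ln\frac1{\mu_i}=\frac p4+2\pi\Phi_{k,i}(\boldsymbol x_n)+\frac32\ln2+\frac34+\frac\theta8+O(\e).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{taylor} and \eqref{ints}, the following hold up to errors $O(\e)$:
\begin{equation}\label{moments}
A,\wt A=8\pi,\quad\int zf=-16\pi,\quad\int wg=-16\pi-8\pi\sigma,\quad\int f\ln|y|,\ \int g\ln|y|=12\pi\ln2 .
\end{equation}
Put $\e'=\e+\max_{i,j}|M_j/M_i-1|$, so that $\e'\to0$.

{\bf Step 1.} \emph{Green's formula at $x_i$.} We have $\frac pMu(x_i)=p-\sigma+O(\e)$ and $\frac pMv(x_i)=p$. In the discs $B_r(x_i)$ and $B_r(x_j)$, $j\ne i$, respectively,
$$G(x_i,x_i+\mu y)=\ell-\frac{\ln|y|}{2\pi}-R(x_i)+O(\mu|y|),\qquad G(x_i,x_j+\mu_jy)=G(x_i,x_j)+O(\mu_j|y|).$$
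Insert these in $u(x_i)=\int_\Omega G(x_i,\cdot)v^p$ and $v(x_i)=\int_\Omega G(x_i,\cdot)u^q$. By \eqref{rough}, \eqref{dec} and \eqref{moments},
\begin{equation}\label{green}
A\ell=p-\sigma+8\pi\Phi_{k,i}+6\ln2+O(\e'),\qquad\wt A\ell=p+8\pi\Phi_{k,i}+6\ln2+O(\e').
\end{equation}
Subtracting gives $A-\wt A=O(1/p)$.

{\bf Step 2.} \emph{The Pohozaev identity.} In $D$,
$$f\nabla z+g\nabla w=\nabla E,\qquad E=\frac{(p+z)f}{p+1}+\frac{(p+w)g}{q+1}.$$
We compute $\int_Dy\cdot\nabla E$ in two ways. By the divergence theorem and \eqref{dec}, it is $-2\int_DE+O(\mu)$. By \eqref{rep} and the usual symmetrization, it is
$$-\frac1{2\pi}\iint\frac{y\cdot(y-y')+y'\cdot(y'-y)}{|y-y'|^2}f(y)g(y')\rd y\rd y'+O(\mu)=-\frac{A\wt A}{2\pi}+O(\mu).$$
Therefore, by \eqref{moments},
\begin{align*}
\frac{A\wt A}{4\pi}&=A+\wt A+\frac{\int zf-A}{p+1}+\frac{\int wg-(1+\theta)\wt A}{q+1}+O(\mu)\\
&=A+\wt A-\frac{8\pi(6+\theta+\sigma)}p+O\Big(\frac\e p\Big).
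\end{align*}
Let $m=(A+\wt A)/2=8\pi+O(\e)$. By Step 1, $A\wt A=m^2+O(p^{-2})$. Multiplying the last display by $4\pi/m$, we get
$$m=8\pi\Big(1-\frac{6+\theta+\sigma}{2p}\Big)+O\Big(\frac\e p\Big).$$

{\bf Step 3.} Average the two equations \eqref{green} and divide by $m/8\pi$. The terms in $\sigma$ cancel, leaving
$$8\pi\ell=p+8\pi\Phi_{k,i}+6\ln2+3+\frac\theta2+O(\e').$$
This is \eqref{mu} with $\e'$ in place of $\e$. It shows that $(M_j/M_i)^{p-1}=\mu_i^2/\mu_j^2$ is bounded for all $i,j$. Hence $M_j/M_i=1+O(1/p)$ and $\e'=O(\e)$.
\end{proof}

\section{Sharp estimates of \texorpdfstring{$w_{n,i}$ and $z_{n,i}$}{the profiles}}

Put $\lambda=p(w(0)+\sigma)$. So far we only know that $\lambda=o(p)$. Let $(s^*,t^*)$ be the radial solution in $\R^2$ of
\begin{equation}\label{star}
\begin{cases}
-\Delta s^*=e^U\big[t^*-\frac12U^2\big],&s^*(0)=\lambda,\\[2pt]
-\Delta t^*=e^U\big[s^*+\theta(U-\sigma)-\frac12(U-\sigma)^2\big],&t^*(0)=0.
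\end{cases}
\end{equation}
The formula $\psi(\rho)=\psi(0)+\int_0^\rho\rho'\ln(\rho/\rho')\Delta\psi(\rho')\rd\rho'$ for radial functions turns \eqref{star} into a linear Volterra system, which has a unique solution. Since $\ln(\rho/\rho')\le C\ln(2+\rho)(1+|\ln\rho'|)$, Gronwall's inequality for $(|s^*|+|t^*|)/\ln(2+\rho)$ gives the first of the estimates
\begin{equation}\label{stargrowth}
|s^*|+|t^*|\le C(1+|\lambda|)\ln(2+|y|),\qquad s^*-t^*=\lambda\phi_3+O(\ln(2+|y|)).
\end{equation}
The second follows by linearity from the first one with $\lambda=0$. Define, in $D$,
$$\alpha=w+\sigma-U-\frac{s^*}p,\qquad\beta=z-U-\frac{t^*}p,$$
and extend $\alpha,\beta$ by zero. Note that $\alpha(0)=\beta(0)=0$ and $\nabla\beta(0)=0$.

\begin{lemma}\label{remainder}
$N:=\|\alpha\|+\|\beta\|\le C\e^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{taylor} and \eqref{star},
\begin{equation}\label{ab}
-\Delta\alpha=e^U\beta+O(\e^2\jy^{-3}),\qquad-\Delta\beta=e^U\alpha+O(\e^2\jy^{-3})\qquad\text{in }D.
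\end{equation}
By \eqref{rep}, $\alpha=KF+h_1$ in $D$, where $F=f-e^U+\Delta s^*/p$. In $D$ we have $F=-\Delta\alpha$. Outside $D$ we have $|F|\le C\jy^{-7/2}\le C\e^2\jy^{-3}$, by \eqref{stargrowth}. Also $\|h_1\|\le C\mu^{1/4}\le C\e^2$. So \eqref{K}, and the same reasoning for $\beta$, give
\begin{equation}\label{compact}
N\le C\big(\|e^U\alpha\|_*+\|e^U\beta\|_*\big)+C\e^2 .
\end{equation}
Suppose that $\e^2/N\to0$ along a subsequence. By \eqref{ab} and elliptic estimates, a further subsequence of $(\alpha,\beta)/N$ converges in $C^1_{\rm loc}$ to a pair $(s,t)$ as in Lemma \ref{kernel}. The conditions $s(0)=t(0)=0$ give $c_0=c_3=0$, and then $\nabla t(0)=0$ gives $c_1=c_2=0$. Divide \eqref{compact} by $N$. The right side tends to $0$ by dominated convergence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{taylor}, Lemma \ref{remainder} and \eqref{stargrowth} give
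$$g-f=\frac\lambda pe^U\phi_3+O\big((p^{-1}+\e^2)\jy^{-3}\big)\quad\text{in }D.$$
Integrate over $D$. Since $\wt A-A=O(1/p)$ and $\phi_3\ge1$, we find $|\lambda|/p\le C(p^{-1}+\e^2)$. This holds for each $i$, so Lemma \ref{remainder} and \eqref{stargrowth} yield $\e\le C(p^{-1}+\e^2)$. As $\e\to0$, we conclude that
$$\e=O(1/p),\qquad\lambda=O(1),\qquad\|\alpha\|+\|\beta\|=O(p^{-2}).$$

Now (b) is \eqref{mu}. From \eqref{mu} and $(p-1)\ln M=2\ln(1/\mu)-\ln p$ we get
$$\ln M=\frac12-\frac{\ln p}{p-1}+\frac{4\pi\Phi_{k,i}+3\ln2+2+\theta/4}p+O(p^{-2}).$$
Moreover $u(x_i)=M(1-\sigma/p+\lambda/p^2)$ and $\sigma=\theta/2+O(p^{-1}\ln p)$. This proves (a).

Finally, \eqref{ab} and elliptic estimates give $\alpha,\beta=O(p^{-2})$ in $C^1_{\rm loc}$. Hence $w+\sigma-U$ and $z-U$ are $O(1/p)$ in $C^1_{\rm loc}$, so the Taylor remainders in \eqref{ab} are $O(p^{-2})$ in $C^1_{\rm loc}$. Schauder estimates give $\alpha,\beta=O(p^{-2})$ in $C^2_{\rm loc}$. With \eqref{stargrowth}, this is (c).
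\end{proof}

\section{Nondegeneracy and local uniqueness of \texorpdfstring{$1$}{1}-bubble solutions}

In this section $k=1$, the concentration point is $x_\infty=0$, and $\nabla R(0)=0$ with $\nabla^2R(0)$ invertible. We write $x_n$ for $x_{n,1}$. From Sections 2 and 3 we need only \eqref{rough}, Lemma \ref{kernel}, \eqref{dec}, and \eqref{mu} with an error $o(1)$.

Let $\nu$ be the outer normal, and let $P(x,\zeta)=-\pa_{\nu_\zeta}G(x,\zeta)$, $\zeta\in\pa\Omega$, be the Poisson kernel. We first describe the potential of a concentrated source.

\begin{lemma}\label{source}
Let $\hat x_n\to0$ and $\Omega_n=(\Omega-\hat x_n)/\mu$. Let $\psi_n\in C^2(\overline\Omega)$ vanish on $\pa\Omega$. Suppose that $F_n(y)=-\mu^2(\Delta\psi_n)(\hat x_n+\mu y)$ satisfies $|F_n|\le C\jy^{-7/2}$ in $\Omega_n$ and tends pointwise to $F$. Put $a_n=\int_{\Omega_n}F_n$ and $d=\int_{\R^2}yF$. Then
\begin{align}
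-\pa_\nu\psi_n&=a_nP(\hat x_n,\cdot)+\mu\,d\cdot\nabla_xP(\hat x_n,\cdot)+o(\mu)&&\text{uniformly on }\pa\Omega,\label{outer}\\
\psi_n(\hat x_n+\mu y)&=a_nG(\hat x_n+\mu y,\hat x_n)+O(1/|y|)&&\text{for }y\in\Omega_n\setminus\{0\}.\label{inner}
\end{align}
\end{lemma}

\begin{proof}
Write $-\pa_\nu\psi_n$ and $\psi_n$ as the integrals of $-\Delta\psi_n$ against $P$ and $G$. Outside $B_r(\hat x_n)$ we have $|\Delta\psi_n|\le C\mu^{3/2}$, so this region contributes $O(\mu^{3/2})$ to both, and to $a_n$. Since $\mu\le C/|y|$ in $\Omega_n$, it can be discarded.

In $B_r(\hat x_n)$, expand $P(\cdot,\zeta)$ to first order at $\hat x_n$. The remainder contributes at most $C\mu^2\int_{|y|<r/\mu}|y|^2|F_n|=O(\mu^{3/2})$, and $\int_{|y|<r/\mu}yF_n\to d$ by dominated convergence. This proves \eqref{outer}.

For $|y'|<r/\mu$ we have
$$|G(\hat x_n+\mu y,\hat x_n+\mu y')-G(\hat x_n+\mu y,\hat x_n)|\le\Big|\ln\frac{|y-y'|}{|y|}\Big|+C\mu|y'|\le C|y'|\Big(\frac1{|y|}+\frac1{|y-y'|}\Big).$$
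Multiply by $(1+|y'|)^{-7/2}$ and integrate in $y'$, separately over $|y-y'|\ge|y|/2$ and $|y-y'|<|y|/2$. Both integrals are $O(1/|y|)$, which proves \eqref{inner}.
\end{proof}

Next we recall the Pohozaev identities on $\pa\Omega$. They are classical (compare \cite{BP,GG}), and we include the proofs. For $X(x)=cx+\tau$, with $c\in\R$ and $\tau\in\R^2$, define the bilinear form
$$Q_X(\varphi,\psi)=\int_{\pa\Omega}\pa_\nu\varphi\,\pa_\nu\psi\;X\cdot\nu-c\Big(\frac2{p+1}+\frac2{q+1}\Big)\int_\Omega\nabla\varphi\cdot\nabla\psi .$$

\begin{lemma}\label{poh}
If $(u,v)$ solves \eqref{LE}, then $Q_X(u,v)=0$. If also $(\xi,\eta)$ solves \eqref{lin}, then $Q_X(\xi,v)+Q_X(u,\eta)=0$. Moreover, for $x\in\Omega$,
\begin{equation}\label{PP}
\int_{\pa\Omega}P(x,\cdot)^2\,X\cdot\nu=\frac c{2\pi}+X(x)\cdot\nabla R(x).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi=\psi=0$ on $\pa\Omega$, the divergence theorem for $(X\cdot\nabla\psi)\nabla\varphi+(X\cdot\nabla\varphi)\nabla\psi-(\nabla\varphi\cdot\nabla\psi)X$ gives Rellich's identity
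$$\int_{\pa\Omega}\pa_\nu\varphi\,\pa_\nu\psi\;X\cdot\nu=\int_\Omega\big(\Delta\varphi\;X\cdot\nabla\psi+\Delta\psi\;X\cdot\nabla\varphi\big).$$
For $(u,v)$ the right side is $2c\int(\frac{v^{p+1}}{p+1}+\frac{u^{q+1}}{q+1})$, and $\int v^{p+1}=\int u^{q+1}=\int\nabla u\cdot\nabla v$. This is the first claim. The right sides for $(\xi,v)$ and $(u,\eta)$ add up to $-\int X\cdot\nabla(u^q\xi+v^p\eta)=2c\int(u^q\xi+v^p\eta)$. On the other hand,
$$\int\nabla\xi\cdot\nabla v=\int u^q\xi=p\int v^p\eta,\qquad\int\nabla u\cdot\nabla\eta=\int v^p\eta=q\int u^q\xi .$$
As $pq\ne1$, all these integrals vanish, and the second claim follows.

For \eqref{PP}, consider
$$X(\zeta)\cdot\nabla_\zeta G(x,\zeta)+X(x)\cdot\nabla_xG(x,\zeta)=-\frac c{2\pi}-X(\zeta)\cdot\nabla_\zeta H(x,\zeta)-X(x)\cdot\nabla_xH(x,\zeta).$$
This function of $\zeta$ is harmonic in $\Omega$ and equals $-P(x,\cdot)X\cdot\nu$ on $\pa\Omega$. Evaluate it at $\zeta=x$ by Poisson's formula.
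\end{proof}

\begin{lemma}\label{center}
We have $x_n=o(\mu)$. There are numbers $C_n,\wt C_n\to8\pi\sqrt e$ such that, uniformly on $\pa\Omega$,
\begin{equation}\label{flux}
-p\,\pa_\nu u=C_nP(0,\cdot)+o(\mu),\qquad-p\,\pa_\nu v=\wt C_nP(0,\cdot)+o(\mu).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dec}, Lemma \ref{source} applies to $pu$ and $pv$, with $\hat x_n=x_n$ and $F=\sqrt e\,e^U$. Here $d=0$, so we get \eqref{flux} with $P(x_n,\cdot)$ in place of $P(0,\cdot)$. For constant $X$, the identity $Q_X(u,v)=0$ and \eqref{PP} then give $\nabla R(x_n)=o(\mu)$. Since $0$ is a nondegenerate critical point, $x_n=o(\mu)$, and \eqref{flux} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Suppose that one of the theorems fails along a subsequence. For Theorem \ref{thm2}, let $(u,v)\ne(\bar u,\bar v)$ be the two solutions, and let $(\xi,\eta)$ be a multiple of $(u-\bar u,v-\bar v)$. For Theorem \ref{thm3}, put $(\bar u,\bar v)=(u,v)$, and let $(\xi,\eta)$ be a nontrivial solution of \eqref{lin}. Normalize $\|\xi\|_{L^\infty}+\|\eta\|_{L^\infty}=1$. In both cases
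$$-\Delta\xi=V\eta,\quad-\Delta\eta=W\xi\quad\text{in }\Omega,\qquad\xi=\eta=0\quad\text{on }\pa\Omega,$$
where $V$ lies between $pv^{p-1}$ and $p\bar v^{p-1}$, and $W$ lies between $qu^{q-1}$ and $q\bar u^{q-1}$. In both cases, Lemma \ref{poh} and bilinearity give $Q_X(\xi,v)+Q_X(\bar u,\eta)=0$, that is,
\begin{equation}\label{main}
\int_{\pa\Omega}(\pa_\nu\xi\,\pa_\nu v+\pa_\nu\eta\,\pa_\nu\bar u)\,X\cdot\nu=c\Big(\frac2{p+1}+\frac2{q+1}\Big)\int_\Omega(u^q\xi+\bar v^p\eta).
\end{equation}
Bars will mark the quantities attached to $(\bar u,\bar v)$.

{\bf Step 1.} \emph{The limit.} By \eqref{mu} and Lemma \ref{center}, $\bar\mu/\mu\to1$ and $x_n,\bar x_n=o(\mu)$. So the point $x=\mu y$ has rescaled coordinates $(1+o(1))y+o(1)$ for both solutions. By (B3) and \eqref{dec}, the functions
$$\mu^2V(\mu y),\qquad\mu^2W(\mu y),\qquad e^{-1/2}p\mu^2u^q(\mu y),\qquad e^{-1/2}p\mu^2\bar v^p(\mu y)$$
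therefore tend to $e^U$ locally uniformly and are bounded by $C\jy^{-7/2}$ in $\Omega/\mu$. Along a subsequence, $(\xi,\eta)(\mu y)$ converges in $C^1_{\rm loc}$ to a bounded pair as in Lemma \ref{kernel}. Since $\phi_3$ is unbounded, the limit is $(\phi,\phi)$ with $\phi=c_0\phi_0+c_1\phi_1+c_2\phi_2$.

Lemma \ref{source} applies to $\xi$ and to $\eta$, with $\hat x_n=0$ and $F=e^U\phi$. The masses are $a=\int_\Omega V\eta$ and $b=\int_\Omega W\xi$, and $d=\int ye^U\phi=2\pi(c_1,c_2)$. By \eqref{inner},
\begin{equation}\label{neck}
|\xi(\mu y)-aG(\mu y,0)|+|\eta(\mu y)-bG(\mu y,0)|\le\frac C{|y|}\qquad\text{in }(\Omega/\mu)\setminus\{0\}.
\end{equation}
For fixed $y\neq0$, $G(\mu y,0)/p\to1/8\pi$ by \eqref{rough}. Also $\phi(y)\to-c_0$ as $|y|\to\infty$. Letting first $n\to\infty$ and then $|y|\to\infty$ in \eqref{neck}, we obtain
\begin{equation}\label{mass}
pa\to-8\pi c_0,\qquad pb\to-8\pi c_0 .
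\end{equation}
In particular $\int e^U\phi=\lim a=0$.

{\bf Step 2.} \emph{Dilation gives $c_0=0$.} Take $X=x$ in \eqref{main} and multiply by $p^2$. By dominated convergence the right side tends to $8\sqrt e\int e^U\phi=0$. By \eqref{outer} and \eqref{mass}, $p\,\pa_\nu\xi$ and $p\,\pa_\nu\eta$ tend to $8\pi c_0P(0,\cdot)$. By \eqref{flux} and \eqref{PP}, the left side tends to $-64\pi\sqrt e\,c_0$. Hence $c_0=0$.

{\bf Step 3.} \emph{Translations give $c_1=c_2=0$.} Take $X=\tau$. Identity \eqref{PP} and its derivative at $x=0$ read
$$\int_{\pa\Omega}P(0,\cdot)^2\,\tau\cdot\nu=0,\qquad\int_{\pa\Omega}P(0,\cdot)\,\big(d\cdot\nabla_xP(0,\cdot)\big)\,\tau\cdot\nu=\frac12\,\tau\cdot\nabla^2R(0)d .$$
Multiply \eqref{main} by $p/\mu$ and insert \eqref{outer} and \eqref{flux}. By these two formulas, the limit is $8\pi\sqrt e\;\tau\cdot\nabla^2R(0)d=0$. Since $\tau$ is arbitrary, $d=0$.

{\bf Step 4.} \emph{The contradiction.} Now $\phi=0$, so $\xi(\mu y)$ and $\eta(\mu y)$ tend to $0$ locally uniformly. For $|y|\ge1$ we have $0\le G(\mu y,0)\le Cp$, so \eqref{neck} and \eqref{mass} give $|\xi(\mu y)|+|\eta(\mu y)|\le o(1)+C/|y|$, uniformly in $y$. Hence $\|\xi\|_{L^\infty}+\|\eta\|_{L^\infty}\to0$, contrary to the normalization.
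\end{proof}

\section{On convex domains}

The passage to Theorem \ref{thm4} is the same as in \cite{CLZ2} and uses the following known facts.

\begin{lemma}[{\cite[Theorem 1.3]{KS}}]\label{KS}
Let $\Omega\subset\R^2$ be a bounded star-shaped domain of class $C^2$, and let $\kappa>0$, $L\ge1$. If $p,q\ge1$, $pq\ge1+\kappa$ and $L^{-1}\le p/q\le L$, then every classical solution of \eqref{LE} satisfies $p\int_\Omega\nabla u\cdot\nabla v\le C(\Omega,\kappa,L)$.
\end{lemma}

\begin{lemma}\label{convex}
Let $\Omega\subset\R^2$ be a smooth bounded convex domain.
\begin{itemize}
\item[(a)] {\rm(\cite{CF})} $R$ has exactly one critical point, and $\nabla^2R$ is positive definite there.
\item[(b)] {\rm(\cite{GT})} For $k\ge2$, $\Phi_k$ has no critical point made of $k$ distinct points of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm4}]
A solution exists for all $p,q>1$; see \cite{BSR,BST}. If the theorem is false, there are $p_n,q_n\to\infty$ with $|p_n-q_n|\le\Lambda$ for which \eqref{LE} has two different solutions or a degenerate one. After passing to a subsequence and exchanging the components if necessary, we may assume that \eqref{exp} holds and that the same alternative occurs for all $n$.

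By Lemma \ref{KS} and Theorem \ref{conc}, along a further subsequence each of the sequences in question consists of $k$-bubble solutions concentrating at a critical point of $\Phi_k$, for some $k$. By Lemma \ref{convex}, $k=1$ and the concentration point is the unique critical point of $\Phi_1=R$, which is nondegenerate. This contradicts Theorem \ref{thm2} or Theorem \ref{thm3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Local uniqueness of $m$-bubbling sequences for the Gel'fand equation, arXiv:1804.03376.

\bibitem{BSR} D. Bonheure, E. Moreira dos Santos, M. Ramos, Ground state and non-ground state solutions of some strongly coupled elliptic systems, Trans. Amer. Math. Soc. 364 (2012), 447--491.

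\bibitem{BST} D. Bonheure, E. Moreira dos Santos, H. Tavares, Hamiltonian elliptic systems: a guide to variational frameworks, Port. Math. 71 (2014), 301--395.

\bibitem{BP} H. Brezis, L. A. Peletier, Asymptotics for elliptic equations involving critical growth, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 149--192.

\bibitem{CF} L. A. Caffarelli, A. Friedman, Convexity of solutions of semilinear elliptic equations, Duke Math. J. 52 (1985), 431--456.

\bibitem{CL} C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002), 728--771.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.

\bibitem{CLZ1} Z. Chen, H. Li, W. Zou, Asymptotic behavior of positive solutions to the Lane-Emden system in dimension two, arXiv:2204.03422.

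\bibitem{CLZ2} Z. Chen, H. Li, W. Zou, Sharp estimates, uniqueness and nondegeneracy of positive solutions of the Lane-Emden system in planar domains, arXiv:2205.15055.

\bibitem{DGIP1} F. De Marchis, M. Grossi, I. Ianni, F. Pacella, Asymptotic analysis and energy quantization for the Lane-Emden problem in dimension two, arXiv:1802.03432.

\bibitem{DGIP2} F. De Marchis, M. Grossi, I. Ianni, F. Pacella, Morse index and uniqueness of positive solutions of the Lane-Emden problem in planar domains, arXiv:1804.03499.

\bibitem{DIP} F. De Marchis, I. Ianni, F. Pacella, Asymptotic profile of positive solutions of Lane-Emden problems in dimension two, arXiv:1607.05659.

\bibitem{GG} F. Gladiali, M. Grossi, Some results for the Gelfand's problem, Comm. Partial Differential Equations 29 (2004), 1335--1364.

\bibitem{GILY} M. Grossi, I. Ianni, P. Luo, S. Yan, Non-degeneracy and local uniqueness of positive solutions to the Lane-Emden problem in dimension two, arXiv:2102.09523.

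\bibitem{GT} M. Grossi, F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, J. Funct. Anal. 259 (2010), 904--917.

\bibitem{GP} Q. Guo, Y. Pu, Concentration of positive solutions to the planar Lane--Emden system with two large exponents, arXiv:2612.03324.

\bibitem{KS} N. Kamburov, B. Sirakov, Uniform a priori estimates for positive solutions of the Lane-Emden system in the plane, arXiv:2205.02587.

\bibitem{Th} P.-D. Thizy, Sharp quantization for Lane-Emden problems in dimension two, arXiv:1802.01931.

\end{thebibliography}

\end{document}
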